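\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand\V{\mathcal V}
\newcommand\op{\mathrm{op}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\setlist[enumerate]{label=(\arabic*)}

\begin{document}
\title{Epimorphisms and varieties of associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic zero, we determine which polynomial identities of a variety of associative algebras are inherited by the codomains of epimorphisms from its members. This answers, in that characteristic, a question raised by Gardner in 1979. A variety is closed under epimorphisms if and only if its free algebras of finite rank are finitely presented. For unital algebras, the proper varieties with this property are the Lie nilpotent ones.
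\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The systematic study of ring epimorphisms goes back to the work of Isbell on dominions \cite{Isbell66,Isbell69} and of Silver on noncommutative localization \cite{Silver}. Such morphisms need not be onto, as rings of fractions show. Nevertheless, an epimorphism with commutative domain has commutative codomain \cite{Silver,BK}. Gardner \cite{Gardner} asked which other polynomial identities, or families of identities, are preserved in this way, and he dealt with a number of particular cases. We know of no general answer in the literature. Here we give a complete one for algebras over a field of characteristic zero. We do not settle the question in positive characteristic; see Corollary~\ref{c:Lie} and Section~\ref{s:final} for what we can say about it.

Let $k$ be a commutative ring with identity element. By an \emph{algebra} we mean an associative $k$-algebra, not necessarily unital. For an algebra $A$, we let $\hat A=k\oplus A$ be the result of adjoining an identity element, and $A$-modules are unital $\hat A$-modules. The span of the products of $m\ge1$ elements of $A$ is denoted $A^m$, and $A^0=\hat A$. We write $[a,b]=ab-ba$. The free algebra on countably many variables is denoted $F$. The identities of a variety $\V$ form a \emph{T-ideal} $\Gamma$, that is, an ideal of $F$ stable under all endomorphisms. The values of the members of $\Gamma$ in an algebra $A$ form an ideal $\Gamma(A)$. The variety is \emph{proper} if $\Gamma\ne0$.

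Let $R$ be a subalgebra of $S$. An element of $S$ is \emph{dominated} by $R$ if any two homomorphisms with domain $S$ that agree on $R$ agree on it. The dominated elements form a subalgebra containing $R$. If this subalgebra is $S$, then $R$ is \emph{epimorphically embedded} in $S$, and the image of $R$ in any quotient of $S$ is then epimorphically embedded too. A homomorphism is an \emph{epimorphism} when its image is epimorphically embedded. A variety is \emph{epimorphically closed} if it contains the codomain of every epimorphism whose domain it contains.

All our epimorphisms come from the following short instance of Isbell's zigzags.

\begin{lemma}\label{l:zigzag}
If $x,y\in S$ and $u,xu,uy\in R$, then $xuy$ is dominated by $R$.
\end{lemma}

\begin{proof}
If $\alpha$ and $\beta$ agree on $R$, then
\[
\alpha(xuy)=\alpha(x)\beta(uy)=\alpha(x)\alpha(u)\beta(y)=\beta(xu)\beta(y)=\beta(xuy).\qedhere
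\]
\end{proof}

For example, the equality $e_{21}=e_{21}e_{12}e_{21}$ shows that the algebra $T_2$ of upper triangular $2\times2$ matrices over $k$ is epimorphically embedded in $M_2(k)$. Almeida and Shah \cite{AS} discovered that the corresponding semigroup $Y=\{e_{11},e_{12},e_{22},0\}$ controls epimorphisms of finite semigroups. Their key idea is to enlarge a given object so that each generator $a$ acquires an inverse $a'$. The elements $a'$, $aa'$ and $a'a$ then generate something small, which dominates everything by the above zigzag. They deduce that a proper pseudovariety is closed under epimorphisms to finite semigroups exactly when it omits $Y$.

This leads to two questions about varieties of algebras: (a) whether the presence of $T_2$ destroys every identity, and (b) whether $T_2$ is the only obstruction to being epimorphically closed. In characteristic zero, the answer to (a) is affirmative, and so is the answer to (b) for unital algebras. In general, the answer to (b) is negative: a second use of the same idea, in which inverses are adjoined along an idempotent ideal, produces a new obstruction. We show that there are no others, and that both are captured by one condition. Namely, a variety is epimorphically closed if and only if its T-ideal is generated, as an ordinary ideal, by polynomials of bounded degree.

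We assume familiarity with the basic theory of polynomial identities, for which we refer to \cite{GZ}. In characteristic zero, T-ideals are homogeneous and are generated, as T-ideals, by their multilinear members. Hence varieties are closed under $A\mapsto A[t]$, where $t$ is a central indeterminate. Let $E=E_0\oplus E_1$ be the unital Grassmann algebra of countable rank. The \emph{Grassmann envelope} of a $\mathbb Z/2$-graded algebra $A$ is $G(A)=(A_0\otimes E_0)\oplus(A_1\otimes E_1)$. We use the following known results.

\begin{fact}[Kemer \cite{Kemer}]\label{f:Kemer}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item Every T-ideal is finitely generated as a T-ideal.
\item Every proper variety is generated by $G(A)$ for some finite-dimensional $\mathbb Z/2$-graded algebra $A$ over an algebraically closed extension of $k$.
\end{enumerate}
\end{fact}

\begin{fact}[Nagata--Higman \cite{Higman}]\label{f:NH}
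Over a field of characteristic zero, the T-ideal generated by $z^n$ contains a power of $F$.
\end{fact}

Section~\ref{s:general} gives a method for extending identities along epimorphic embeddings, over any base ring. In Section~\ref{s:avoid}, it is applied to the varieties that omit $T_2$. The two obstructions are constructed in Section~\ref{s:closed}, where the classification is completed.

\section{Some general results on epimorphic embeddings}\label{s:general}

In this section, $k$ is an arbitrary commutative ring. We begin with some standard observations.

\begin{lemma}\label{l:basic}
Let $R$ be epimorphically embedded in $S$.
\begin{enumerate}
\item Every $R$-linear map between left (or right) $S$-modules is $S$-linear.
\item Every derivation of $S$ that vanishes on $R$ is zero. In particular, an element of $S$ that commutes with $R$ is central.
\item We have $S=\hat SR=R\hat S$, and $S=R+S^m$ for every $m\ge1$.
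\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\varphi:M\to M'$ be $R$-linear. The action of $S$ on $M\oplus M'$ and its conjugate by $(u,u')\mapsto(u,u'+\varphi(u))$ agree on $R$, and therefore on $S$.

(2) For a derivation $D$, compare the homomorphisms $s\mapsto s$ and $s\mapsto s+D(s)\varepsilon$ into $S[\varepsilon]$, where $\varepsilon^2=0$.

(3) Let $S$ act as zero on $k$. The natural map $k\to\hat S/\hat SR$ is $R$-linear, hence $S$-linear, which means that $S=\hat SR$. Dually, $S=R\hat S$. Iterating $S=R+SR$ gives the last assertion.
\end{proof}

For an $R$-bimodule $M$ and $r\in R$, define operators on $M$ by
\[
\lambda_r(u)=ru,\qquad \rho_r(u)=ur,\qquad \delta_r(u)=ru-ur.
\]
A word $w=\theta^1\cdots\theta^l$ in the letters $\lambda,\rho,\delta$ is said to \emph{annihilate} $u\in M$ if
\[
\theta^1_{r_1}(\cdots\theta^l_{r_l}(u)\cdots)=0\quad\text{for all } r_1,\dots,r_l\in R.
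\]
It annihilates $M$ if it annihilates every element. If $w$ annihilates a sub-bimodule $M'$ and $w'$ annihilates $M/M'$, then $ww'$ annihilates $M$.

If $R$ is a subalgebra of $S$ and $M$ is a left $S$-module, then the $k$-linear maps $D:S\to M$ form an $R$-bimodule, with $(rD)(y)=rD(y)$ and $(Dr)(y)=D(ry)$. The maps that vanish on $R$ form a sub-bimodule. The next lemma adapts the usual induction on the order of a differential operator.

\begin{lemma}\label{l:operator}
Let $R$ be epimorphically embedded in $S$, let $M$ be a left $S$-module, and let $D:S\to M$ be a $k$-linear map that vanishes on $R$. If $D$ is annihilated by a word with $c$ occurrences of $\lambda$, then $S^cD(S)=0$.
\end{lemma}

\begin{proof}
We use induction on the length of the word, the case of the empty word being trivial. Write the word as $\theta v$, and let $D'$ be any of the maps obtained by applying $v$ to $D$. Then $D'$ vanishes on $R$ and is annihilated by $\theta$. We apply Lemma~\ref{l:basic}.

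If $\theta=\rho$, then $D'$ vanishes on $R+RS=S$. If $\theta=\delta$, then $D'$ is $R$-linear, hence $S$-linear, so that $D'(S)=D'(\hat SR)=\hat SD'(R)=0$. In both cases, $v$ annihilates $D$ and the induction hypothesis applies.

If $\theta=\lambda$, then $SD'(S)=\hat SRD'(S)=0$. Thus $D'$ takes its values in the submodule $M_0=\{u\in M:Su=0\}$, and $v$ annihilates the composite of $D$ with $M\to M/M_0$. By induction, $S^{c-1}D(S)\subseteq M_0$, whence $S^cD(S)=0$.
\end{proof}

The lemma allows us to extend an identity one variable at a time.

\begin{prop}\label{p:extend}
Let $R$ be epimorphically embedded in $S$, and suppose that the $R$-bimodule $\hat S$ is annihilated by a word with $c$ occurrences of $\lambda$. If $f$ is a multilinear identity of $R$ of degree $n$, then $S^{nc}f(s_1,\dots,s_n)=0$ for all $s_1,\dots,s_n\in S$.
\end{prop}

\begin{proof}
Consider the left ideals $L_j=\{s\in S:S^{jc}s=0\}$. We show by induction on $j$ that
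\[
f(s_1,\dots,s_j,r_{j+1},\dots,r_n)\in L_j\quad\text{for all } s_i\in S,\ r_i\in R.
\]
This is clear for $j=0$. If it holds for some $j<n$, then the map
\[
D:S\to S/L_j,\qquad D(y)=f(s_1,\dots,s_j,y,r_{j+2},\dots,r_n)+L_j,
\]
vanishes on $R$. It has the form $D(y)=\sum_ia_iyb_i+L_j$ with $a_i,b_i\in\hat S$. Applying $\lambda_r$, $\rho_r$ or $\delta_r$ to a map of this form amounts to applying the same operator to each $a_i$. Hence the given word annihilates $D$, and Lemma~\ref{l:operator} yields the assertion for $j+1$.
\end{proof}

The hypothesis of Proposition~\ref{p:extend} concerns $S$, about which nothing is known at the outset. Our next task is to derive it from properties of $R$. Let $N(R)$ be the ideal of $R$ generated by all elements $[x,[y,z]]$.

\begin{lemma}\label{l:class2}
If $R$ is epimorphically embedded in $S$ and $N(R)=0$, then $\delta\delta$ annihilates the $R$-bimodule $\hat S$.
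\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(2), commutators of elements of $R$ are central in $S$. Fix $r,r'\in R$ and put $D=\delta_r\delta_{r'}$. For $y,z\in S$, we have
\[
D(yz)=D(y)z+yD(z)+\beta(y,z),\quad\text{where } \beta(y,z)=[r,y][r',z]+[r',y][r,z].
\]
Since $D$ vanishes on $R$, the map $\beta$ vanishes on $R\times R$. For $z\in R$, the elements $[r',z]$ and $[r,z]$ are central, so $\beta(-,z)$ is a derivation of $S$. Hence $\beta$ vanishes on $S\times R$. For $y,z\in S$ and $z'\in R$, centrality also gives
\[
\beta(y,zz')=\beta(y,z)z'+\beta(y,z')z=\beta(y,z)z'.
\]
Thus $\beta(y,-)$ is right $R$-linear. It is therefore right $S$-linear and vanishes on $R\hat S=S$. Consequently, $D$ is a derivation of $S$ that vanishes on $R$, and so it is zero. Clearly, $D(1)=0$ as well.
\end{proof}

\begin{prop}\label{p:transfer}
For every word $w$ and every $h\ge1$, there is a word $w'$, involving $\lambda$ only if $w$ does, with the following property. If $R$ is epimorphically embedded in $S$, $w$ annihilates $R$, and $N(R)^h=0$, then $w'$ annihilates the $R$-bimodule $\hat S$.
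\end{prop}

\begin{proof}
Let $w=\theta^1\cdots\theta^l$ and $N=N(R)$. For an ideal $I$ of $R$, put $\tilde I=\hat SI\hat S$. By Lemma~\ref{l:class2}, applied to $S/\tilde N$, the word $\delta\delta$ annihilates $\hat S/\tilde N$.

For $1\le a<h$ and $0\le j\le l$, let $I_{a,j}$ be the ideal of $R$ generated by $N^{a+1}$ and the elements obtained by applying $\theta^{j+1}\cdots\theta^l$ to members of $N^a$. Then
\[
N^{a+1}=I_{a,0}\subseteq I_{a,1}\subseteq\dots\subseteq I_{a,l}=N^a,
\]
so these ideals form a chain from $0$ to $N$. Let $I'=I_{a,j-1}$, $I=I_{a,j}$ and $\theta=\theta^j$. Modulo $I'$, the ideal $I$ is generated by elements $u$ that are annihilated by $\theta$ and satisfy $Nu=0$. The same elements generate $\tilde I$ modulo $\tilde I'$, and we now compute in $S/\tilde I'$.

If $\theta=\lambda$, then $Su=\hat SRu=0$, so that $\lambda$ annihilates $\tilde I/\tilde I'$. The case $\theta=\rho$ is dual. If $\theta=\delta$, then $u$ is central by Lemma~\ref{l:basic}(2), whence $\tilde Nu=0$. The ideal generated by $u$ is then a homomorphic image of the bimodule $\hat S/\tilde N$. Hence $\delta\delta$ annihilates $\tilde I/\tilde I'$.

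It remains to concatenate the words found for the successive layers, which depend only on $w$ and $h$.
\end{proof}

Recall that $R$ is \emph{Lie nilpotent} if it is annihilated by a power of $\delta$. The next consequence applies, in particular, to rings.

\begin{cor}\label{c:Lie}
If $R\to S$ is an epimorphism and $R$ is Lie nilpotent, then $S$ satisfies every multilinear identity of $R$.
\end{cor}

\begin{proof}
We may replace $R$ by its image. Let $N_m$ be the ideal generated by the commutators $[r_1,[r_2,\dots,[r_{m-1},r_m]\dots]]$. By a theorem of Latyshev and of Gupta and Levin \cite{GL}, we have $N_mN_n\subseteq N_{m+n-2}$ for $m,n\ge2$. Hence $N(R)=N_3$ is nilpotent, and Propositions~\ref{p:transfer} and~\ref{p:extend} apply with $c=0$.
\end{proof}

\section{Epimorphisms from algebras in varieties omitting $T_2$}\label{s:avoid}

In this section and the next, $k$ is a field of characteristic zero and $\V$ is a variety with T-ideal $\Gamma$. Let $P$ be the subalgebra of $T_2$ spanned by $e_{12}$ and $e_{22}$. Its opposite $P^\op$ is isomorphic to the span of $e_{11}$ and $e_{12}$. We first verify the hypotheses of Proposition~\ref{p:transfer} by a routine application of Kemer's theory.

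\begin{prop}\label{p:structure}
If $T_2\notin\V$, then there is $h\ge1$ such that every $R\in\V$ satisfies $N(R)^h=0$ and is annihilated by $(\lambda\rho\delta\delta)^h$. If also $P\notin\V$, then $R$ is annihilated by $(\rho\delta\delta)^h$.
\end{prop}

\begin{proof}
The assertions are identities, so it suffices to prove them for an algebra $G(A)$ generating $\V$, where $A$ is defined over an algebraically closed field $L$ as in Fact~\ref{f:Kemer}. Let $J$ be the radical of $A$, and choose $h$ with $J^h=0$. By the graded Wedderburn--Malcev theorem \cite[Chapter~3]{GZ}, $A$ is the direct sum of $J$ and a graded subalgebra which is a product of simple graded algebras. Each factor is a graded matrix algebra over $L$ or over $L[c]$, where $c$ is odd and $c^2=1$.

Suppose that $e,e'$ are orthogonal even idempotents and that $u\in eAe'$ is nonzero and homogeneous. Take a nonzero $\xi\in E$ of the same parity as $u$. Then $e\otimes1$, $e'\otimes1$ and $u\otimes\xi$ span a copy of $T_2$, which is impossible. It follows that each simple factor is $L$ or $L[c]$, and that the identity elements $e_1,\dots,e_s$ of the factors satisfy $e_iAe_j=0$ for $i\ne j$. In particular, $G(A)/G(J)$ is a product of copies of $E_0$ and $E$, which satisfy $[x,[y,z]]=0$. Hence $N(G(A))^h=0$.

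Put $e_0=1-e_1-\dots-e_s$, where $1$ is an adjoined identity element. Each of the $h$ layers $M=J^a/J^{a+1}$, with $A/J$ as the top one, is the direct sum of the sub-bimodules
\[
e_0Me_0,\qquad e_0Me_i,\qquad e_iMe_0,\qquad e_iMe_i\qquad(1\le i\le s).
\]
The envelopes of the first two are annihilated by $\lambda$, and those of the first and third by $\rho$.

We claim that $\delta\delta$ annihilates $G(e_iMe_i)$. Only the $i$th simple factor acts on it, and $e_i\otimes E_0$ acts centrally. So we need only consider $r=c\otimes\eta$ and $r'=c\otimes\eta'$, with $\eta,\eta'$ odd. Let $u\otimes\xi\in G(e_iMe_i)$, with $\xi$ of parity $\epsilon$. Then
\[
\delta_{r'}(u\otimes\xi)=u'\otimes\eta'\xi,\quad\text{where } u'=cu-(-1)^\epsilon uc,
\]
and
\[
\delta_r(u'\otimes\eta'\xi)=\bigl(cu'+(-1)^\epsilon u'c\bigr)\otimes\eta\eta'\xi=0.
\]
This proves the claim. Thus $\lambda\rho\delta\delta$ annihilates the envelope of each layer.

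Finally, if $u\in e_0Ae_i$ is nonzero and homogeneous for some $i\ge1$, then $e_i\otimes1$ and a suitable $u\otimes\xi$ span a copy of $P$. So, if $P\notin\V$, the summands $e_0Me_i$ vanish and the letter $\lambda$ is not needed.
\end{proof}

We can now show that, in the absence of $T_2$, identities are preserved up to annihilators.

\begin{thm}\label{t:almost}
Suppose that $T_2\notin\V$. There is an integer $\nu\ge1$ such that
\[
S^\nu\,\Gamma(S)=0=\Gamma(S)\,S^\nu
\]
for every epimorphism $R\to S$ with $R\in\V$. If, moreover, $P\notin\V$ or $P^\op\notin\V$, then $\V$ is epimorphically closed.
\end{thm}

\begin{proof}
We may assume that $R\subseteq S$. By Propositions~\ref{p:structure} and~\ref{p:transfer}, the $R$-bimodule $\hat S$ is annihilated by a word that depends only on $\V$. Let $c$ be its number of occurrences of $\lambda$; we may take $c=0$ if $P\notin\V$. By Fact~\ref{f:Kemer}, $\Gamma$ is generated as a T-ideal by multilinear polynomials of degree at most some $n$. Their values generate the ideal $\Gamma(S)$, so Proposition~\ref{p:extend} gives $S^{nc}\Gamma(S)=0$. For $c=0$, this says that $S\in\V$. The remaining assertions follow by passing to opposite algebras, as $T_2^\op\cong T_2$.
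\end{proof}

\section{Epimorphically closed varieties}\label{s:closed}

We call $\Gamma$ \emph{boundedly generated} if, for some $d$, it is generated as a two-sided ideal of $F$ by polynomials of degree at most $d$. The generators may be taken to be homogeneous. In the first two subsections, we construct the two obstructions and relate each of them to this property.

\subsection{Reaching all algebras}

The next proof is the enlargement of \cite[Section~5.2]{AS}, applied to a one-state automaton whose letters carry free coefficients. Epimorphisms of this kind are well known in the theory of universal localization; see \cite{NRS}.

\begin{thm}\label{t:T2}
Let $\Phi$ be the free unital algebra on $x_1,x_2$. The algebra $M_3(\Phi)$ has an epimorphically embedded unital subalgebra that belongs to the variety generated by $T_2$.
\end{thm}

\begin{proof}
Index rows and columns by $0,1,2$. For $i=1,2$, put
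\[
a_i=e_{i0}+x_ie_{00},\qquad a_i'=e_{0i}.
\]
Let $U$ be the subalgebra spanned by $e_{00}$ and the elements $e_{ii}$, $e_{0i}$, $x_ie_{0i}$ ($i=1,2$). It contains $a_i'$, $a_i'a_i=e_{00}$ and $a_ia_i'=e_{ii}+x_ie_{0i}$. By Lemma~\ref{l:zigzag}, it dominates $a_i=a_ia_i'a_i$. Hence it dominates $a_i'a_i^2=x_ie_{00}$ and $e_{i0}$, and therefore all of $M_3(\Phi)$.

Taking the submatrix with indices $0$ and $i$, and replacing $x_i$ by $t$, defines a homomorphism $U\to T_2[t]$. The two homomorphisms separate the elements of $U$.
\end{proof}

The presence of $T_2$ also rules out bounded generation. For unital algebras, results of this type are due to Markov \cite{Markov}. We need the following version.

\begin{prop}\label{p:unbounded}
If $T_2\in\V$ and $\Gamma$ is boundedly generated, then $\Gamma=0$.
\end{prop}

\begin{proof}
Let $\Gamma$ be generated by homogeneous polynomials of degree at most $d$. Consider the quiver with loops $p$ at $1$ and $q$ at $2$, and arrows $a:1\to2$ and $b:2\to1$. Let $B$ be the algebra of paths of positive length, modulo the relations
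\[
aq^jb=0=bp^ja\qquad(0\le j\le d).
\]
Let $B'$ be obtained by imposing these relations for all $j\ge0$. The assignment
\[
p\mapsto se_{11},\qquad q\mapsto te_{22},\qquad a\mapsto e_{12},\qquad b\mapsto0
\]
defines a homomorphism $B'\to T_2[s,t]$. A second one is obtained by interchanging $p$ with $q$ and $a$ with $b$. Together they separate the elements of $B'$, so $B'\in\V$.

The algebras $B$ and $B'$ are graded by length, and they coincide in degrees at most $d$. Hence a homomorphism $F\to B$ that maps the variables onto $\{p,q,a,b\}$ kills the generators of $\Gamma$. It follows that $B$ is a quotient of $F/\Gamma$ and belongs to $\V$. But $aq^{d+1}bp^{d+1}$ and $aq^{d+2}bp^{d+1}$ freely generate a subalgebra of $B$, which satisfies no nonzero identity.
\end{proof}

\subsection{Reaching annihilator extensions}

For $m\ge1$, consider the T-ideal
\[
\Gamma^{[m]}=F^m\Gamma+\Gamma F^m.
\]
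We say that a multilinear polynomial $f\in\Gamma$ is \emph{$m$-reducible} if there is $\ell$ such that substituting a product of $\ell$ new variables for any one of the variables of $f$ yields a member of $\Gamma^{[m]}$. If a substitution has this property for $\ell$, then it has it for all larger values.

\begin{lemma}\label{l:bounded}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is boundedly generated;
\item every multilinear $f\in\Gamma$ is $m$-reducible for every $m$;
\item every multilinear $f\in\Gamma$ is $1$-reducible.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is generated in degrees at most $d$. A homogeneous member of $\Gamma$ of degree at least $d+2m$ is a linear combination of products $ugv$, where $g\in\Gamma$ and $u,v$ are possibly empty monomials of total length at least $2m$. It therefore lies in $\Gamma^{[m]}$. This shows that (1) implies (2), which trivially implies (3).

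Assume (3). By Fact~\ref{f:Kemer}, $\Gamma$ is generated as a T-ideal by finitely many multilinear polynomials $f_j$, say of degree at most $n$. Choose $\ell$ that works for all of them. The space $\Gamma$ is spanned by the products $uf_j(v_1,v_2,\dots)u'$, where the $v_i$ are monomials and $u,u'$ are possibly empty monomials. If such a product has degree at least $n\ell$, then either $uu'$ is nonempty or some $v_i$ has length at least $\ell$. In both cases, the product lies in $F\Gamma+\Gamma F$. By induction on the degree, $\Gamma$ is generated in degrees less than $n\ell$.
\end{proof}

In the second construction, the inverses are supplied by a central indeterminate.

\begin{thm}\label{t:second}
Let $f\in\Gamma$ be multilinear and suppose that, for some $m$, it is not $m$-reducible. Then there is an epimorphism $R\to S$ such that $R\in\V$ and $S$ does not satisfy $f$.
\end{thm}

\begin{proof}
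After renaming the variables, we have $f(z_1\cdots z_\ell,x_2,\dots,x_n)\notin\Gamma^{[m]}$ for every $\ell$. In the variety defined by $\Gamma^{[m]}$, let $Q_j$ be the free algebra on $x_2,\dots,x_n$ and variables $z_w$, with $w\in\{0,1\}^j$. Define $Q_j\to Q_{j+1}$ by
\[
x_i\mapsto x_i,\qquad z_w\mapsto z_{w0}z_{w1},
\]
and let $Q$ be the direct limit. Write $z$ for the variable indexed by the empty word. Its image in $Q_j$ is a product of $2^j$ distinct variables, so $f(z,x_2,\dots,x_n)\ne0$ in $Q$.

Let $I$ be the ideal of $Q$ generated by all the $z_w$, and let $K=\Gamma(Q)$. Then $I=I^2$, so that $I\subseteq Q^m$. Since $Q^mK=0=KQ^m$, we obtain $IK=0=KI$. Consider the subalgebras
\[
R_0=Q[t]\quad\text{and}\quad S_0=Q[t]+I[t,t^{-1}]
\]
of $Q[t,t^{-1}]$. For $a,b,c\in I$ and $j\ge1$, the factorization
\[
abc\,t^{-j}=(at^{-j})(bt^j)(ct^{-j})
\]
satisfies the hypotheses of Lemma~\ref{l:zigzag} with respect to $R_0$. As $I=I^3$, it follows that $R_0$ is epimorphically embedded in $S_0$.

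Because $IK=0=KI$, the subspace $K[t]$ is an ideal of $S_0$. Hence $R=R_0/K[t]$ is epimorphically embedded in $S=S_0/K[t]$. The algebra $R\cong(Q/K)[t]$ belongs to $\V$. On the other hand,
\[
f(zt^{-1},x_2,\dots,x_n)=f(z,x_2,\dots,x_n)\,t^{-1}\notin K[t],
\]
so $S$ does not satisfy $f$.
\end{proof}

\subsection{Main results}

Let $\V^e$ be the variety generated by the codomains of all epimorphisms with domain in $\V$. It contains $\V$, and it is determined by its multilinear identities. The following theorem therefore answers Gardner's question in characteristic zero.

\begin{thm}\label{t:identities}
Exactly one of the following holds.
\begin{enumerate}
\item The variety $\V$ contains $T_2$, and $\V^e$ is the variety of all algebras.
\item The variety $\V$ omits $T_2$, and $\V^e$ is proper. With $\nu$ as in Theorem~\ref{t:almost}, a multilinear $f\in\Gamma$ holds in $\V^e$ if and only if it is $\nu$-reducible, and it is then $m$-reducible for every $m$.
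\end{enumerate}
\end{thm}

\begin{proof}
If $T_2\in\V$, apply Theorem~\ref{t:T2}. Otherwise $\Gamma\ne0$, and Theorem~\ref{t:almost} shows that $\V^e$ satisfies the nonzero T-ideal $\Gamma^{[\nu]}$. By Theorem~\ref{t:second}, a multilinear identity of $\V^e$ is $m$-reducible for every $m$.

Conversely, let $f$ be $\nu$-reducible, with associated integer $\ell$, and let $R\in\V$ be epimorphically embedded in $S$. Since $S$ satisfies $\Gamma^{[\nu]}$, the polynomial $f$ vanishes on $S$ whenever one of its arguments lies in $S^\ell$. It also vanishes when all its arguments lie in $R$. By Lemma~\ref{l:basic}(3), we have $S=R+S^\ell$, so $f$ vanishes on $S$ by multilinearity.
\end{proof}

We arrive at the announced classification.

\begin{thm}\label{t:main}
For a variety $\V$ of associative algebras over a field of characteristic zero, the following are equivalent:
\begin{enumerate}
\item $\V$ is epimorphically closed;
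\item the T-ideal $\Gamma$ of $\V$ is boundedly generated;
\item every free algebra of finite rank in $\V$ is finitely presented as an associative algebra.
\end{enumerate}
\end{thm}

\begin{proof}
All three conditions hold if $\Gamma=0$, so we assume that $\Gamma\ne0$. By Theorem~\ref{t:second} and Lemma~\ref{l:bounded}, (1) implies (2). If (2) holds, then $T_2\notin\V$ by Proposition~\ref{p:unbounded}. Lemma~\ref{l:bounded} and Theorem~\ref{t:identities} then give $\V^e=\V$, which is (1).

Let $F_r$ be the subalgebra of $F$ generated by $r$ of the variables. Condition (3) says that each $\Gamma\cap F_r$ is a finitely generated ideal of $F_r$. This follows from (2) by setting the other variables equal to zero.

Finally, assume (3), let $f\in\Gamma$ be multilinear of degree $n$, and single out any of its variables, say the first. Consider the polynomials
\[
f(uz^jv,x_2,\dots,x_n),
\]
where $z$ is a new variable and each of $u,v$ is a new variable or is empty. They belong to $\Gamma\cap F_{n+2}$. As this homogeneous ideal is finitely generated, they lie in $\Gamma^{[1]}$ for some large $j$. By Fact~\ref{f:NH}, a sufficiently long product $z_1\cdots z_\ell$ is a linear combination of elements $g_1g^jg_2$, with $g\in F$ and $g_1,g_2\in\hat F$. Since $\Gamma^{[1]}$ is a T-ideal, it contains $f(z_1\cdots z_\ell,x_2,\dots,x_n)$. Thus $f$ is $1$-reducible, and (2) follows from Lemma~\ref{l:bounded}.
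\end{proof}

In particular, there is never any need to iterate the operator $\V\mapsto\V^e$.

\begin{cor}
The variety $\V^e$ is the smallest epimorphically closed variety containing $\V$.
\end{cor}

\begin{proof}
We must show that $\V^e$ is epimorphically closed, and we may assume that $T_2\notin\V$. The T-ideal $\Delta$ of $\V^e$ contains $\Gamma^{[\nu]}$, whence $\Gamma^{[\nu+1]}\subseteq F\Delta+\Delta F$. By Theorem~\ref{t:identities}, every multilinear member of $\Delta$ is $(\nu+1)$-reducible with respect to $\Gamma$, and hence $1$-reducible with respect to $\Delta$. Now apply Lemma~\ref{l:bounded} and Theorem~\ref{t:main}.
\end{proof}

For unital algebras, the second obstruction disappears and we obtain the exact counterpart of the theorem of Almeida and Shah. The equivalence of the last two conditions below is well known.

\begin{cor}
For a proper variety $\mathcal U$ of unital algebras over a field of characteristic zero, the following are equivalent:
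\begin{enumerate}
\item $\mathcal U$ is closed under epimorphisms of unital algebras;
\item $T_2\notin\mathcal U$;
\item the members of $\mathcal U$ are Lie nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\mathcal U$ is nontrivial. Its identities then have no constant term, and they define a variety $\V$ whose unital members make up $\mathcal U$. Theorem~\ref{t:T2} shows that (1) implies (2).

Assume (2). An epimorphism $R\to S$ of unital algebras is also an epimorphism of algebras: two homomorphisms $S\to T$ that agree on the image of $R$ are unital maps into the same corner of $T$. Since $S^\nu$ contains $1$, Theorem~\ref{t:almost} gives (1). Substituting $1$ at the letters $\lambda$ and $\rho$ in Proposition~\ref{p:structure} gives (3). Finally, $T_2$ is not Lie nilpotent, so (3) implies (2).
\end{proof}

The following example shows that the second obstruction does occur. Let $S_0$ be the span over $k[t,t^{-1}]$ of the $3\times3$ matrix units $e_{12},e_{22},e_{23},e_{13}$, and let $R_0$ be their span over $k[t]$. By Lemma~\ref{l:zigzag}, $R_0$ dominates each $t^{-j}e_{22}$, and hence all of $S_0$. The subspace $K=k[t]e_{13}$ is an ideal of $S_0$, and $R_0/K$ embeds in $P[t]\times P^\op[t]$. As $P$ has dimension two, $R_0/K$ satisfies the standard identity
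\[
s_3=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}x_{\sigma(2)}x_{\sigma(3)}.
\]
However, $s_3(e_{12},t^{-1}e_{22},e_{23})=t^{-1}e_{13}\notin K$. So $s_3$ is not preserved by epimorphisms, although $T_2$ does not satisfy it.

The algebra $P$ satisfies $x[y,z]=0$, while $P^\op$ does not. By Theorem~\ref{t:almost}, each of them generates an epimorphically closed variety, and the example shows that the join of these varieties is not epimorphically closed. Yet the join is contained in the variety defined by $x[y,z]w=0$, which is epimorphically closed because its T-ideal is generated in degree four. This behaviour may be compared with that of permutation identities of semigroups, studied by Khan \cite{Khan} and Higgins \cite{Higgins}.

\section{Final remarks}\label{s:final}

Theorem~\ref{t:main} also answers Gardner's question for rings up to additive torsion. Indeed, tensoring with $\mathbb Q$ preserves epimorphisms and identities, and the embeddings of Theorem~\ref{t:second} are ring epimorphisms, since Lemma~\ref{l:zigzag} applies to ring homomorphisms. Hence a family of ring identities is preserved modulo additive torsion exactly when the variety of $\mathbb Q$-algebras that it defines satisfies the conditions of Theorem~\ref{t:main}.

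Over a field $k$ of characteristic $p>0$, finite presentability is no longer sufficient. Let $C$ be the commutative algebra generated by elements $z_w$, with $w\in\{0,1\}^*$, subject to $z_w^2=0$ and $z_w=z_{w0}z_{w1}$. Then $C=C^2\ne0$ and $C$ satisfies $x^p=0$. The factorization
\[
abc\,e_{21}=(ae_{21})(be_{12})(ce_{21})
\]
shows that $T_2\otimes C$ is epimorphically embedded in $M_2(C)$. The former satisfies $[x,y][z,w]=0$, and the latter does not. But $T_2\otimes C$ also satisfies $x^{2p}=0$. So the variety it generates omits $T_2$, and its finitely generated members are nilpotent, hence finitely presented. The following questions remain open:
\begin{itemize}
\item Is a finitely based variety of rings epimorphically closed if and only if its T-ideal is boundedly generated?
\item In characteristic zero, is it decidable whether a given finite set of identities with rational coefficients is preserved by epimorphisms?
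\end{itemize}

\begin{thebibliography}{99}

\bibitem{AS} J. Almeida and A. H. Shah, \emph{Epimorphisms and pseudovarieties of semigroups}, arXiv preprint, April 2025.

\bibitem{BK} A. Bulaszewska and J. Krempa, \emph{On epimorphisms in the category of all associative rings}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{23} (1975), 1153--1159.

\bibitem{Gardner} B. J. Gardner, \emph{A note on ring epimorphisms and polynomial identities}, Comment. Math. Univ. Carolin. \textbf{20} (1979), 293--307.

\bibitem{GZ} A. Giambruno and M. Zaicev, \emph{Polynomial identities and asymptotic methods}, Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

\bibitem{GL} N. Gupta and F. Levin, \emph{On the Lie ideals of a ring}, J. Algebra \textbf{81} (1983), 225--231.

\bibitem{Higgins} P. M. Higgins, \emph{Epimorphisms, permutation identities and finite semigroups}, Semigroup Forum \textbf{29} (1984), 87--97.

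\bibitem{Higman} G. Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. \textbf{52} (1956), 1--4.

\bibitem{Isbell66} J. R. Isbell, \emph{Epimorphisms and dominions}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 232--246.

\bibitem{Isbell69} J. R. Isbell, \emph{Epimorphisms and dominions, IV}, J. London Math. Soc. (2) \textbf{1} (1969), 265--273.

\bibitem{Kemer} A. R. Kemer, \emph{Ideals of identities of associative algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{Khan} N. M. Khan, \emph{On saturated permutative varieties and consequences of permutation identities}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985), 186--197.

\bibitem{Markov} V. T. Markov, \emph{Systems of generators of T-ideals of finitely generated free algebras}, Algebra i Logika \textbf{18} (1979), 587--598.

\bibitem{NRS} A. Neeman, A. Ranicki and A. Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 105--117.

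\bibitem{Silver} L. Silver, \emph{Noncommutative localizations and applications}, J. Algebra \textbf{7} (1967), 44--76.

\end{thebibliography}
\end{document}
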